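# Counting the inversion points of counter-rotating flows onto Kerr black holes and super-spinars

Claude

*Autonomous unpublished manuscript*

**Abstract.** An inversion point of a flow in the Kerr spacetime is a point where $u^\phi=0$. The surfaces on which such points must lie are known. We determine how often a free-falling particle or photon from a counter-rotating disk can cross them. Around a black hole it inverts exactly once, at every inclination and energy. Around a super-spinar of any spin, a bound non-equatorial particle inverts 0, 2 or 4 times per passage, and both 2 and 4 occur at every spin. The same bound holds for photons and unbound particles with small Carter constant. Without that restriction, the number of inversions is unbounded exactly for the spins $(4\sqrt2+\sqrt5)/3\le a/M\le3$. We also prove that the height of the inversion corona decreases strictly with the spin, from $1.4504\ldots M$ to $27M/64$.

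## I. Introduction

This paper studies a difference between Kerr black holes (BHs) and Kerr super-spinars [1], whose exterior is the Kerr metric with $a>M$. Frame dragging can reverse the azimuthal motion of a counter-rotating flow. Pugliese and Stuchlík called the points where $u^\phi=0$ *inversion points*, and studied them for BHs [2] and super-spinars [3].

In [3] they showed that these points lie on a closed surface fixed by the specific angular momentum, and that only counter-rotating flows have them. The surfaces belonging to the orbiting tori fill an *inversion corona*, whose height they estimated as $\lesssim1.44M$. They also found two inversion radii at a given latitude, and proposed this as a signature of super-spinars.

These results locate the inversion points but do not decide what a trajectory does, a limitation noted in [5]. The possibility of several inversions on one trajectory is discussed in [4, 5], but we know of no bound on their number. Two special cases are understood. Mummery and Balbus [6] solved the equatorial plunge from the marginally stable orbit, including its reversal. Teo [7] and Charbulák and Stuchlík [8] found the azimuthal turning points of spherical photon orbits.

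We treat trajectories with both radial and polar motion, and obtain the sharp counts given in the abstract. The equations of motion separate [9, 10], so an inversion is a coincidence between a radial and a polar elliptic function. We count the coincidences by Sturm comparison. The main new ingredient is a short identity, Eq. (15), which controls how a trajectory can touch the inversion surface.

The plan is as follows. Section II gives the equations of motion and the constraints from the tori. Section III describes the inversion surfaces and their height. Section IV contains the counting theorems, and Sec. V the conclusions. Three elementary estimates are proved in the Appendix.

## II. The spacetime metric and constants of motion

We set $M=1$ and take $a>0$. In Boyer–Lindquist coordinates,

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[a\,dt-(r^2+a^2)d\phi\big]^2+\frac\Sigma\Delta dr^2+\Sigma\,d\theta^2,$$

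with $\Delta=r^2-2r+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. Consider a geodesic with rest mass $\mu\ge0$, energy $\mathcal E>0$, angular momentum $\mathcal L<0$ and Carter constant $\mathcal Q$. Table I lists the notation.

| Symbol | Meaning |
|---|---|
| $\lambda=-\mathcal L/\mathcal E$ | minus the specific angular momentum $\ell$ |
| $\beta=\mu^2/\mathcal E^2-1$ | $-1$ for photons, $\ge0$ for bound particles (including marginally bound) |
| $\eta=\mathcal Q/\mathcal E^2$ | reduced Carter constant |
| $\alpha=a/\lambda$, $\ b=a\lambda$, $\ c=a^2\beta$ | abbreviations |
| $\gamma=1+\beta$, $\ e=\max(0,-\beta)$, $\ A=\eta+\lambda^2+c$ | abbreviations |
| $r_b=2+2\alpha$ | equatorial inversion radius |
| $\chi=\cos\theta$, $\ s=\chi^2$ | polar variables |

*Table I. Main notation.*

A dot denotes the derivative in Mino time $\tau$ [10], rescaled by $\mathcal E$, and a prime denotes $d/dr$. Carter's equations [9] are

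$$\dot r^2=R(r)=-\beta r^4+2\gamma r^3-Ar^2+2[(a+\lambda)^2+\eta]r-a^2\eta,\tag1$$

$$\dot s^2=S(s)=4s(\eta-As+cs^2),\qquad \ddot\chi+q\chi=0,\qquad q=A-2cs,\tag2$$

$$\dot\phi=\frac{a(2r+b)}\Delta-\frac\lambda{1-s}.\tag3$$

### A. Geodesic structure and tori constraints

The counter-rotating marginally stable orbit has $\eta=0$ and $R=\beta_{ms}r(r_{ms}-r)^3$. Comparing coefficients with (1) gives the parametrization

$$r_{ms}=\frac{x^2+2}3,\quad \beta_{ms}=\frac2{x^2},\quad a=\frac{x-4}3\sqrt{r_{ms}},\quad \lambda_{ms}=\frac{2(2x+1)}{3x}\sqrt{r_{ms}},\quad \alpha_{ms}=\frac{x(x-4)}{2(2x+1)}.\tag4$$

BHs have $4<x\le5$ and super-spinars have $x>5$. The quantities $a$, $\lambda_{ms}$ and $\alpha_{ms}$ increase with $x$. The tori and proto-jets of the family $\ell^+$ of [3] all have $\lambda\ge\lambda_{ms}$.

**Definition.** A *disk geodesic* is a causal geodesic with $\lambda\ge\lambda_{ms}$ such that

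- **(H1)** $R\ge0$ on $[r_b,r_{ms}]$ and $R(r_b)>0$;
- **(H2)** $\lambda^2+a^2\beta\ge0$.

Condition (H1) says that the geodesic comes from the disk region and enters $r<r_b$. One that is turned back earlier has no inversion, as Eq. (9) will show.

Condition (H2) excludes vortical motion, and by (2) it gives $\eta\ge0$. It holds automatically for bound particles. It also holds for every causal geodesic with $\lambda\ge\lambda_{ms}$ when $a\le4+2\sqrt2\approx6.83$, because then $\alpha_{ms}\le1$.

Matter leaving a torus through its cusp $r_\times$ is included. Let $R_\times$ and $\beta_\times$ belong to the circular orbit at the cusp. Then $R_\times\ge0$ from the cusp out to the torus centre, which lies beyond $r_{ms}$. Also $R=R_\times+\Delta[(\beta_\times-\beta)r^2-\eta]$, so $R(r_\times)\ge0$ implies $R\ge0$ on $[r_\times,r_{ms}]$.

If $\eta=0$ the motion is equatorial. If $\eta>0$, then $\chi$ oscillates between $\pm\sqrt{s_+}$, where $s_+$ is the only zero of $S$ in $(0,1)$.

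We now record the bounds that we need. We have $r_b\le3r_{ms}/(2x+1)\le r_{ms}/3$ and $\partial_\lambda R=2\lambda r(r_b-r)$. Hence, for $r\ge r_{ms}/3$,

$$R\le\beta_{ms}r(r_{ms}-r)^3-\Delta\,[(\beta-\beta_{ms})r^2+\eta].\tag5$$

At $r=r_{ms}$ this gives $\beta\le\beta_{ms}$. Therefore $\beta\alpha\le(x-4)/[x(2x+1)]<1/30$. For super-spinars, (4) and (H2) then give

$$\lambda^2>19,\quad \frac b{r_b}=\frac{a\lambda^2}{2(a+\lambda)}>1.79,\quad \lambda>3\alpha,\quad \beta\le\frac2{25},\quad \beta\alpha<\frac1{30},\quad e\le1,\quad e\alpha^2\le1.\tag6$$

Next let $a>1$ and $\beta\ge0$, and evaluate (5) at $r=\frac23r_{ms}>6$, where $\Delta\ge\frac8{27}r_{ms}^2$. We find

$$\eta\le\left(\frac49+\frac1{12}\right)\beta_{ms}r_{ms}^2=\frac{19}{36}\cdot\frac{3(x^2+2)}{2(2x+1)^2}\,\lambda_{ms}^2<\frac{\lambda^2}5.\tag7$$

Thus the centrifugal barrier itself limits the inclination of bound flows.

## III. Flow inversion points

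Define

$$p=2r+b,\qquad y=\frac\Delta p,\qquad \zeta=1+y,\qquad w=1-\frac y\alpha=\frac{r(r_b-r)}{a^2+2\alpha r}.\tag8$$

Equation (3) becomes

$$\dot\phi=\frac{a\,(w-s)}{y\,(1-s)}.\tag9$$

So the inversion surface of [3] is $\cos^2\theta=w(r)$, and $u^\phi>0$ exactly where $s<w$. In particular $u^\phi<0$ for $r>r_b$. From $py=\Delta$ we obtain

$$py'=2(r-\zeta),\qquad (r-\zeta)^2=\zeta^2-a^2w,\qquad py''=2(1-2y')=\frac{2(b^2+4b+4a^2)}{p^2}>0.\tag{10}$$

Hence $w$ is strictly concave. It vanishes at $0$ and $r_b$, and has its maximum at the radius $r_*$ where $r=\zeta$.

### A. Extremes and limits of the inversion corona

Let $Z(a)$ be the largest height $r\cos\theta$ of the inversion surfaces with $\lambda\ge\lambda_{ms}$.

**Proposition 1.** *For $a\ge1$ the function $Z$ is strictly decreasing, with limit $27/64$ as $a\to\infty$. Moreover*

$$Z(1)=\left[\frac{r^3(27-11r)}{11+5r}\right]^{1/2}_{r=(16\sqrt{619}-107)/165}=1.4504\ldots$$

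*Proof.* At fixed $a$ and $r$, the function $w=1-\Delta/(a^2+2\alpha r)$ increases with $\alpha$. So we may take $\lambda=\lambda_{ms}$. With $r=\varrho r_b$, Eq. (4) gives

$$r^2w=\frac{27\varrho^3(1-\varrho)}{(1-\varrho)U_0+\varrho U_1},\qquad U_0=\frac{(x-4)^2(2x+1)^4}{(x^2+2)^3},\qquad U_1=\frac{4(x-4)(2x+1)^2(x-1)^3}{(x^2+2)^3}.$$

Each numerator has six real zeros, all smaller than $x$, with mean $1$. By the harmonic–arithmetic mean inequality, its logarithmic derivative is at least $6/(x-1)$. This exceeds $6x/(x^2+2)$, so $U_0$ and $U_1$ increase strictly.

Both tend to $16$, and $\max\varrho^3(1-\varrho)=27/256$, which gives the limit. At $a=1$ we have $r^2w=r^3(27-11r)/(11+5r)$. Its maximum satisfies $165r^2+214r=891$. ∎

The exact supremum is thus slightly above the estimate of [3].

### B. Motion across the inversion surface

Put $P=p\zeta=r^2+a^2+b$ and $\Lambda=\eta+\lambda^2(1+\alpha)(1-\beta\alpha)>0$. Substitution in (1) and (2) gives

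$$R=P^2-\Delta(\gamma P+\Lambda)=p^2\Big[\zeta(1-\beta y)-\frac{\Lambda y}p\Big],\qquad S(w)=4\lambda^2w\Big[\frac{\Lambda y}b-\zeta(1-\beta y)\Big].\tag{11}$$

In particular,

$$R(r_b)=(b+2r_b)\big[r_b^2(1-\beta\alpha)-\alpha\eta\big].\tag{12}$$

At an inversion point, $\dot w^2-\dot s^2$ equals the radial function $D=w'^2R-S(w)$. By (10) and (11),

$$D=\frac4{\alpha^2}\big[\zeta^3(1-\beta y)-\Lambda yY\big],\qquad Y=\frac{py'^2}4+\alpha-y=\frac{\zeta^2+2r(\alpha-y)}p.\tag{13}$$

Equation (10) also gives $Y'=-\frac32y'^2$. Therefore

$$G\equiv\ddot w-\frac12\frac{dS}{ds}(w)=\frac{D'}{2w'}=\frac2\alpha\Big[\Lambda\Big(Y-\frac32yy'\Big)-\zeta^2(3-\beta-4\beta y)\Big].\tag{14}$$

One more derivative yields the identity on which the count rests:

$$G'=-\frac6\alpha J,\qquad J=\Lambda\Big[y'^2+\frac{y(1-2y')}p\Big]+2\zeta y'(1-\beta-2\beta y).\tag{15}$$

The first term of $J$ is positive where $\Delta>0$, by (10). The second is $y'$ times a function of $y$ alone.

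## IV. Inversion points of the counter-rotating flows

### A. Black holes

**Theorem 1.** *Let $0<a\le1$. Every ingoing disk geodesic reaches the horizon. Outside the horizon, $u^\phi$ has exactly one zero along it, and this zero is simple.*

*Proof.* We show that $D>0$ for $r_+<r\le r_b$, where $r_+$ is the outer horizon. There $0<y\le\alpha$ and $\zeta<r\le2\zeta$. By (13) it suffices to prove

$$\Lambda y\,(1+4\alpha-3y)<p\,\zeta^2(1-\beta y).\tag{16}$$

Since $r_b<4<r_{ms}$, we have $R(4)\ge0$. Using $b>a^2$, this gives

$$\Lambda\le\frac{(16+a^2+b)^2}{8+a^2}-\gamma(16+a^2+b)\le B-\gamma(16+b),\qquad B\equiv\frac{(16+b)^2}8.$$

Now $1-\beta y=\zeta-\gamma y$, and $(8+b)y\le8\alpha+a^2<8$. It follows that $\Lambda/(1-\beta y)\le B/\zeta$. So (16) follows from

$$Bk<p,\qquad k\equiv\frac{y(1+4\alpha-3y)}{(1+y)^3},\tag{17}$$

which is proved in Appendix A.

By (11), inequality (16) also gives $R>0$, so the geodesic reaches the horizon. The function $w-s$ is negative for $r>r_b$ and positive near $r_+$, where $w=1$. At each of its zeros, $D>0$ gives $\dot w>|\dot s|$. Hence it has exactly one zero, which is simple. ∎

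### B. Super-spinars

From now on $a>1$. An equatorial disk geodesic inverts once, at $r_b$, and ends on the ring singularity. We therefore take $\eta>0$.

Then $R(0)<0$, so $R$ has a largest zero $r_m$ in $(0,r_b)$. If this zero is multiple, the geodesic tends to a spherical orbit. If it is simple, the geodesic bounces at $r_m$ and returns. We put the bounce at $\tau=0$, so that $r<r_b$ for $|\tau|<T$, and call this a *passage*.

Let $N$ be the number of sign changes of $u^\phi$ in a passage, which is even. Let $n$ be the number of equatorial crossings with $|\tau|<T$.

**Theorem 2.** *Let $a>1$, and consider disk geodesics with $\eta>0$.*

- **(a)** *Every passage has $N\le2n+4$.*
- **(b)** *If the geodesic is bound, or if $\eta\le4$, then $r_m$ is simple and $N\in\{0,2,4\}$.*
- **(c)** *For every $a>1$, bound geodesics attain both $N=2$ and $N=4$.*
- **(d)** *At fixed $a$, the supremum of $N$ is infinite if and only if*

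$$a_*\le a\le3,\qquad a_*=\frac{4\sqrt2+\sqrt5}3=2.63\ldots$$

#### 1. Inversions between equatorial crossings

We study the extremes of $s/w$. Put $v=\dot w/w$. Both $v^2$ and $\dot v$ are functions of $r$, and $(v^2)'=2\dot v\,w'/w$. By (2), $(\ln s)^{\cdot\cdot}=4cs-2A-\frac12(\dot s/s)^2$. So at a critical point of $s/w$ with $s>0$,

$$\big(\ln(s/w)\big)^{\cdot\cdot}=4cs-2A-\tfrac12v^2-\dot v.\tag{18}$$

Define $\hat s(r)$ on $[r_m,r_b)$ as follows. If $c\ge0$, put $\hat s=w$. If $c<0$, let $\hat s\in(0,s_+]$ be the unique solution of

$$4(\eta/\hat s-A+c\hat s)=v^2.\tag{19}$$

In the second case $\hat s$ is a smooth decreasing function of $v^2$, and $s=\hat s$ at every critical point of $s/w$ with $s>0$. Set

$$\mathcal W=\dot v+\frac{v^2}2+2A-4c\hat s=\frac{\mathcal K}{w^2}-4c(\hat s-w),\qquad \mathcal K=wG-\frac D2.\tag{20}$$

For $c=0$, the function $\mathcal K$ is the coefficient that appears in the Ermakov–Pinney equation [11] for $\sqrt w$. By (14) and (15), $\mathcal K'=-6wJ/\alpha$. For either sign of $c$, Eq. (18) shows:

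$$\begin{aligned}&\mathcal W\ge0\ \text{ at a local maximum of } s/w \text{ with } s>w,\\&\mathcal W\le0\ \text{ at a local minimum of } s/w \text{ with } 0<s<w.\end{aligned}\tag{21}$$

**Lemma 1.** *If $w(r_1)\le s_+$ and $\mathcal W(r_1)\ge0$, then $\mathcal W>0$ on $[r_m,r_1)$.*

*Proof. Step 1: zeros of $\mathcal W$.* Suppose $c<0$. At a zero of $\mathcal W$, Eqs. (19) and (20) give $\dot v=2(c\hat s-\eta/\hat s)$. Differentiating (19) then gives $\hat s'=\hat s\,w'/w$. This relation is trivial when $c\ge0$. So at any zero of $\mathcal W$,

$$\mathcal W'=-\frac{6\hat J}{\alpha w},\qquad \hat J=J-2c(\hat s-w)y'.\tag{22}$$

Appendix B proves that $\hat J>0$ whenever $r\ge r_*$ or $w\le s_+$. On an interval of such radii, $\mathcal W$ can only cross zero downwards.

*Step 2: mirror points.* Let $r_m\le r<r_*<r^\dagger$ with $w(r)=w(r^\dagger)$. Integrate $\mathcal K'=-6wJ/\alpha$ from $r$ to $r^\dagger$. The second term of $J$ contributes zero and the first is positive. Hence $\mathcal K(r)>\mathcal K(r^\dagger)$.

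By (10) and (11),

$$v^2=\frac{4(\zeta^2-a^2w)}{\alpha^2w^2}\Big[\zeta(1-\beta y)-\frac{\Lambda y}p\Big].$$

Only $p$ differs between the two points, so $v^2$ is smaller at $r$. For $c<0$ this gives $\hat s(r)\ge\hat s(r^\dagger)$. In both cases $\mathcal W(r)>\mathcal W(r^\dagger)$.

*Step 3: conclusion.* If $r_1\le r_*$, Step 1 applies on all of $[r_m,r_1]$. If $r_1>r_*$, Step 1 gives $\mathcal W>0$ on $[\max(r_m,r_*),r_1)$. Step 2 extends this to the radii $r<r_*$ with $w(r)\ge w(r_1)$. The remaining radii lie further in and have $w<s_+$, so Step 1 applies again. ∎

*Proof of (a).* Suppose $N=2\kappa$. There are then $\kappa$ instants with $s<w$, separated by $\kappa-1$ local maxima of $s/w$ with $s>w$.

Suppose two consecutive maxima had no equatorial crossing between them. Then between them there would be a local minimum with $0<s<w$. Since $r$ increases with $|\tau|$, its radius would be smaller than the larger of their two radii. This contradicts (21) and Lemma 1. Hence $n\ge\kappa-2$. ∎

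#### 2. At most four inversions

We compare $\chi$ with the function $f=\sqrt{(r-r_m)(r_b-r)}$.

**Lemma 2.** *Under either hypothesis of (b), the zero $r_m$ is simple, and $\ddot f+qf<0$ for $0<\tau<T$.*

The proof is in Appendix C.

*Proof of (b).* Suppose $N\ge6$. By the proof of (a), two local maxima of $s/w$ are separated by an equatorial crossing at some time $\tau_0$. Reversing $\tau$ if necessary, we may assume $\tau_0\ge0$. Then $s/w$ has a local maximum in $(\tau_0,T)$.

By reflection symmetry we may take $\dot\chi(\tau_0)>0$. The Wronskian $\dot\chi f-\chi\dot f$ is non-negative at $\tau_0$. Its derivative is $-\chi(\ddot f+qf)$, which is positive as long as $\chi>0$. So $\chi/f$ stays positive and increases strictly on $(\tau_0,T)$. But

$$\frac sw=\Big(\frac\chi f\Big)^2\Big(1-\frac{r_m}r\Big)(a^2+2\alpha r),$$

and all three factors increase there. This is a contradiction. ∎

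#### 3. The limiting case of thin flows

Fix $\lambda\ge\lambda_{ms}$ and $\beta$ such that $\lambda^2+c>0$, and such that $R>0$ on $[r_b,r_{ms}]$ when $\eta=0$. The choice $\lambda=\lambda_{ms}$, $0\le\beta<\beta_{ms}$ has these properties at every spin. So the next result proves (c).

**Proposition 2.** *Fix the polar phase $\psi$ at the bounce by $\chi(0)=\sqrt{s_+}\cos\psi$. For all sufficiently small $\eta>0$,*

$$N=4\ \text{ if }\ \sin^2\psi<\frac{\alpha(1-\beta\alpha)}{1+\alpha},\qquad N=2\ \text{ if }\ \sin^2\psi>\frac{\alpha(1-\beta\alpha)}{1+\alpha}.$$

*Proof.* For $\eta=0$ we have $S(w)\le0$, so (11) gives $R>0$ on $(0,r_b]$. Hence, as $\eta\to0$,

$$r_m\sim\frac{a^2\eta}{2(a+\lambda)^2},\qquad s_+\sim\frac\eta{\lambda^2+c},\qquad \frac{w(r_m)}{s_+}\to1-\frac{\alpha(1-\beta\alpha)}{1+\alpha}.$$

For small $\eta$ we have $s_+<w(r_*)$, so $u^\phi>0$ at $r_*$ on both legs. In the first case $u^\phi<0$ at the bounce, and (b) gives $N=4$.

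In the second case, suppose $N=4$. Then $s/w$ has a critical point with $s>w$, and there $v^2=S(s)/s^2\le4\eta/w$. So $w=O(\eta)$ and $w'^2R=O(\eta^2)$. The first estimate puts the point near $0$ or $r_b$, where $w'\neq0$. The second then forces $r-r_m=O(\eta^2)$, so $\tau\to0$. This gives $s=s_+[\cos^2\psi+o(1)]<w(r_m)\le w$, a contradiction. ∎

For photons the threshold is simply $\sin^2\psi=a/\lambda$.

#### 4. The spins with unboundedly many inversions

By (4), $\alpha_{ms}\ge\frac12$ exactly when $x\ge3+\sqrt{10}$, that is, when $a\ge a_*$.

*Proof of (d), sufficiency.* Let $a_*\le a\le3$. Take photons with $\lambda=2a\ge\lambda_{ms}$ and $\eta=27-\epsilon$. They lie close to the known spherical orbit at $r=3$ [7, 8]. We have $r_b=3$ and

$$R=(r-3)^2(r^2+6r-3a^2)+\epsilon\Delta.$$

This is positive for $r\ge3$, and $r_m$ is simple for small $\epsilon>0$.

As $\epsilon\to0$, the time spent in any fixed interval $(3-\delta_0,3)$ diverges. For $a<3$ this follows from the double zero at $r=3$. For $a=3$ it follows from $3-r_m\asymp\epsilon^{1/3}$ and $R\le12\epsilon$ on $[r_m,3]$.

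Meanwhile $s_+$ and the polar period have finite positive limits. Choose $\delta_0$ so that $0<w<s_+$ on the interval. There $u^\phi$ is positive at each equatorial crossing and negative at each polar turning point. Hence $N\to\infty$.

*Necessity.* Fix $a$, and suppose $N\to\infty$ along a sequence of passages. The constants $\beta,\lambda,\eta$ are bounded, by (6), $R(r_{ms})\ge0$ and (12). So $q$ is bounded, and (a) with Sturm's comparison theorem gives $T\to\infty$.

Pass to a convergent subsequence. If the limit of $R/(r-r_m)$ were positive on $[r_m,r_b]$, then $T$ would stay bounded. So the limiting $R$ has a multiple zero $r_s\le r_b$, with $R\ge0$ to its right. Thus $R''(r_s)\ge0$. Also $r_s>0$, because $R'(0)>0$.

By (11), $(R/\Delta)'=2r(\mathcal H-\gamma)$, where $\mathcal H=(P^2/\Delta)'/(2r)$. Hence $\mathcal H(r_s)=\gamma$ and $\mathcal H'(r_s)\ge0$. With $X=P/\Delta=1+1/y$, Eq. (10) gives

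$$\mathcal H=X\Big(1+\frac{\zeta-r}{ry}\Big)=\frac{X\,\Pi}{r\Delta},\qquad \mathcal H'=\frac{4r(r-\zeta)^2-\zeta^2\Delta}{r^2y^2\Delta},$$

where $\Pi=r^3-3r^2+(a^2-b)r+a^2+b$.

On $(0,r_b]$ we have $(r-\zeta)^2\le\zeta^2$. So $\mathcal H'(r_s)\ge0$ implies $\Delta(r_s)\le4r_s$. This gives $a^2\le6r_s-r_s^2\le9$.

Now suppose $a<a_*$, so that $y\le\alpha<\frac12$. If $r_s\le\zeta$, then $\mathcal H\ge X>3>\gamma$, which is impossible. So $r_s>\zeta>1$, and $X/(r\Delta)$ is decreasing at $r_s$.

The cubic $\Pi$ is convex for $r>1$. It satisfies $\Pi(r_s)\ge0$ and $\Pi(r_b)=P(r_b)(2\alpha-1)<0$. Hence $\Pi'(r_s)<0$, and so $\mathcal H'(r_s)<0$. This contradiction shows that $a\ge a_*$. ∎

## V. Discussion and conclusions

The two inversion radii found in [3] give a difference between the attractors that holds trajectory by trajectory. A disk geodesic falling into a BH inverts once. The multiple crossings allowed by the shape of the surface [5] never occur for these flows.

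Around a super-spinar, bound matter that bounces inverts at most four times. Four inversions mean that the particle, after being dragged into co-rotation, counter-rotates again before its final co-rotating episode. More inversions require an unbound flow with $\mathcal Q>4M^2\mathcal E^2$. Arbitrarily many occur only for $2.63\ldots\le a/M\le3$.

If the super-spinar has an absorbing surface at finite radius, some passages are cut short, and the upper bounds remain valid. Four inversions survive the commonly used surface $r=0.1$. For example, take $a=2$, $\lambda=5$, $\beta=0$ and $\eta=3$. Then $R=2r^3-28r^2+104r-12$, so $0.1<r_m<0.12$, and $w(r_m)<s_+=3/28<w(1)$. A particle with $\psi=0$ therefore has $N=4$.

The results concern free fall, as in [3]. They do not cover the tori inside the ergoregion, or geodesics that violate (H2), which requires $a>4+2\sqrt2$. We do not claim that the constant in the hypothesis $\eta\le4$ is optimal. The observable emission associated with the inversions remains to be studied.

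## Appendix: The three estimates

### A. Proof of Eq. (17)

For BHs, Eq. (4) gives $\alpha\le5/22$ and $b=\lambda^2\alpha\ge27\alpha/2$. Also $\alpha b=a^2\le1$.

For $r\le2$ we have $y\le a^2/(b+4)\le5/42$. By (10), $(r-\zeta)^2\ge2y$. Hence

$$\frac d{dy}\ln\frac kp=\frac1y-\frac3{1+4\alpha-3y}-\frac3{1+y}-\frac1{r-\zeta}\ge\frac1y-6-\frac1{\sqrt{2y}}>0.$$

So it is enough to treat $r\ge2$, where $p\ge b+4$. We must show that

$$k\Big(\frac72+\frac b8+\frac{18}{b+4}\Big)=\frac{kB}{b+4}<1.$$

If $\alpha\le1/5$, then $k$ increases with $y$ on $(0,\alpha]$. So $k\le\alpha/(1+\alpha)^2$ and $kb\le1$. The left side is at most

$$\frac18+\frac\alpha{(1+\alpha)^2}\Big(\frac72+\frac{36}{8+27\alpha}\Big).$$

This increases on $(0,1/5]$ and is below $0.99$ at $\alpha=1/5$.

If $1/5\le\alpha\le5/22$, then $2.7\le b\le5$, so $B/(b+4)<6.53$. Also $k\le\max_{y>0}\,y(21/11-3y)/(1+y)^3<0.152$. The product is below $1$. ∎

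### B. Positivity of $\hat J$

**The case $r\ge r_*$.** Here $y'\ge0$. If $c\ge0$, then $\hat J=J>0$, because $\beta(1+2y)<1$ by (6). If $c<0$, then $|c|w=ea^2w\le e\zeta^2\le e\zeta(1+2y)$. So the extra term in (22) is absorbed by the second term of $J$.

**The case $r<r_*$ with $w\le s_+$.** Put $\xi=r/\zeta\in(0,1)$, so that $|y'|=2\zeta(1-\xi)/p$. Then $\hat J/|y'|=I_1+I_2$, where

$$I_1=\frac{\Lambda y}{2\zeta}+2c(\hat s-w),\qquad I_2=\Lambda\Big[|y'|+\frac{2y}p+\frac{y\xi}{2\zeta(1-\xi)}\Big]-2\zeta(1-\beta-2\beta y).$$

*We show $I_1\ge0$.* This is clear if $c\ge0$. If $c<0$, write $\alpha(1-s_+)=\nu y$ with $0<\nu\le1$. The equation $S(s_+)=0$ has the form (11), and gives $\Lambda=b(1+\nu y)(1+e\nu y)/(\nu y)$. Also $|c|(\hat s-w)\le eby(1-\nu)$. So it suffices to show

$$(1+\nu y)(1/e+\nu y)\ge4\nu(1-\nu)\,y(1+y).$$

By (6), $1/e\ge\max(1,y^2)$. We bound the two factors on the left from below.

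- For $y\le1$, they are at least $\frac12(1+\nu)(1+y)$ and $y(1+\nu)$.
- For $y\ge1$, they are at least $1+\nu$ and $\frac12y(1+\nu)(1+y)$.

In both cases the product is at least $\frac12(1+\nu)^2y(1+y)$. Finally, $(1+\nu)^2-8\nu(1-\nu)=(1-3\nu)^2\ge0$.

*We show $I_2>0$.* Since $S(w)\ge0$, Eq. (11) gives $\Lambda\ge b\zeta(1-\beta y)/y$. Since $\beta\ge-1$, we have $1-\beta-2\beta y\le2(1-\beta y)$. With $g=b/\zeta$, it therefore suffices to show

$$\frac g{g+2\xi}\Big[1+(1-\xi)\frac\zeta y\Big]+\frac{g\xi}{4(1-\xi)}>2.$$

By (6), $g\ge2b/r_b>3$ and $g\zeta/y\ge\lambda^2>16$. If $g\ge8$, the left side is at least $(1-\xi/4)(2-\xi)+2\xi>2$. If $3<g\le8$, then $\zeta/y>2$, and the left side is at least

$$\frac{3(3-2\xi)}{3+2\xi}+\frac{3\xi}{4(1-\xi)}=2+\frac{46\xi^2-43\xi+12}{4(1-\xi)(3+2\xi)}>2.\qquad∎$$

### C. Proof of Lemma 2

Write $h=r-r_m$, $\delta=r_b-r$, $R=hR_1(r)$ and $R_b=R_1(r_b)>0$. Differentiating $f^2=h\delta$ gives

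$$-\frac{4\ddot f}f=\Phi(r)\equiv\frac{(3\delta+h)R_1}{\delta^2}-\frac{(\delta-h)R_1'}\delta.$$

Let $C=2\gamma r^3-\beta r^4$, and let square brackets denote divided differences. Then

$$R_1=R_b+\delta\,(A-C[r_m,r,r_b]),\qquad R_1'=-A+C[r_m,r,r].\tag{23}$$

Substituting, we obtain

$$\Phi=4A+\frac{(3\delta+h)R_b}{\delta^2}-6\gamma(r_m+2r+r_b)+\beta H,$$

where $H=8r^2+4rr_b+3r_b^2+4rr_m+2r_mr_b+3r_m^2$.

By (2), $q\le\bar q\equiv A+2ea^2s_+$, and $\bar q>0$. So $\Phi>4\bar q$ on $(r_m,r_b)$, provided that on this interval

$$R_b\ge\delta\Big[2\gamma(r_m+2r+r_b)+\frac e3H+\frac83ea^2s_+\Big].\tag{24}$$

This gives both assertions of the lemma, since a multiple zero at $r_m$ would make $\Phi(r_m)\le0$.

To prove (24), put $m=r_m/r_b$ and $\varrho=r/r_b$, so that $0<m\le\varrho<1$. We use three bounds:

$$2(1-\varrho)(1+m+2\varrho)\le2(1-\varrho)(1+3\varrho)\le\tfrac83,\tag{25}$$

$$2(1-m)(1-\varrho)(1+m+2\varrho)\le\tfrac14(1-m)(3+m)^2\le\tfrac94,\tag{26}$$

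$$(1-m)(1-\varrho)\frac H{3r_b^2}\le(1-m)\big(\tfrac65+\tfrac34m+m^2\big)\le\tfrac65.\tag{27}$$

The last uses $(1-\varrho)(1+\frac43\varrho+\frac83\varrho^2)<\frac65$ and $(1-\varrho)(\frac23+\frac43\varrho)\le\frac34$.

**Bound geodesics ($\beta\ge0$).** Suppose (24) fails. Then $R_b<\frac83\gamma r_b^2$ by (25). By (H1), $R_1(2r_b)\ge0$. So (7) and (23) give

$$6\eta\le A\le\frac{R_b}{r_b}+2\gamma(r_m+3r_b)<\gamma r_b\Big(\frac{26}3+2m\Big).$$

Put $j=\alpha/r_b<\frac12$, so that $b/r_b=\lambda^2j$. Since $R(r_b)=(1-m)r_bR_b$, Eq. (12) gives

$$\frac{\alpha\eta}{r_b^2}>1-\beta\alpha-\frac{8\gamma(1-m)}{3(2+\lambda^2j)}.$$

Combining the last two inequalities,

$$\frac{6(1-\beta\alpha)}\gamma<j\Big(\frac{26}3+2m\Big)+\frac{16(1-m)}{2+\lambda^2j}.\tag{28}$$

By (6) the left side exceeds $5.37$. The right side is linear in $m$, and at $m=1$ it is below $16/3$. At $m=0$ we use $\lambda^2j\ge\max(1.79,19j)$ and distinguish three ranges.

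- For $j\le1.79/19$, the right side is below $5.04$.
- For $1.79/19\le j\le2/5$, it is at most $26j/3+16/(2+19j)$. This function is convex and is below $5.14$ at both endpoints.
- For $j\ge2/5$, we have $\alpha\ge4$ and $\lambda>12$, so the right side is below $4.61$.

So (28) is impossible, and (24) holds.

**Unbound geodesics with $\eta\le4$.** By (H2), $\eta\ge\lambda^2s_+^2/(1-s_+)$. Since $\lambda^2>19$, this gives $s_+<3/8$. Multiply (24) by $r_b-r_m$ and use (26), (27) and $a^2=\alpha b$. It suffices to show

$$\frac{R(r_b)}{r_b^2}\ge\frac94(1-e)r_b+\frac65er_b^2+e\alpha b.$$

We have $\alpha\eta\le4\alpha\le r_b^2/4$. So by (12), the left side is at least $(b+2r_b)(\frac34+e\alpha)$. This exceeds the right side by

$$r_b\Big[\frac34\Big(\frac b{r_b}-1\Big)-\frac{e(3+8\alpha)}{20}\Big].$$

By (6), $e\le1$ and $e\alpha\le1$. So the bracket is larger than $\frac34(0.79)-\frac{11}{20}>0$. ∎
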